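\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}

\title{$A_2$-Graph Planar Algebras: \\ A State Sum Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Pugh associated an $A_2$-$C^{\ast}$-planar algebra to every $SU(3)$ $\mathcal{ADE}$ graph carrying a cell system. We give a short proof of their theorem. The action of a tangle is written as one state sum whose weights depend only on the topology of the tangle, so that no isotopy moves have to be checked and no coherence theorem is needed. The same formula yields the positive trace and the irreducible submodules of weight zero.
\end{abstract}

\section{Introduction}

In \cite{EP1} Evans and Pugh defined $A_2$-planar algebras, a version of Jones' planar algebras \cite{J1} in which Temperley-Lieb diagrams give way to Kuperberg's $A_2$ webs \cite{K}. The main theorem of the sequel \cite[Theorem 5.1]{EP2} says that the closed paths on an $SU(3)$ $\mathcal{ADE}$ graph $\mathcal{G}$ with a cell system span an $A_2$-$C^{\ast}$-planar algebra $P^{\mathcal{G}}$. Here we prove this directly, together with the accompanying results on the trace and on modules of weight zero \cite[Theorem 5.2, Proposition 5.3]{EP2}.

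The $\mathcal{ADE}$ graphs go back to Di Francesco and Zuber \cite{DZ}, and play for $SU(3)$ modular invariants the part which the Dynkin diagrams play for $SU(2)$. A cell system in the sense of Ocneanu \cite{O} attaches a number to each triangle of the graph, subject to quadratic and quartic equations, which are studied and solved in \cite{EP0, CIS}. The algebra $P^{\mathcal{G}}$ is the analogue for these graphs of the planar algebra of a bipartite graph \cite{J2}.

Two routes to the theorem are available. In \cite{EP2} a tangle is sliced into horizontal strips, each of which is given an operator. The difficulty is to show that the product of these operators is unchanged by isotopy, and for this the reader is referred to the analysis of isotopies in \cite{EP1}. Alternatively, one can build a pivotal category from the graph, as Copeland and Edie-Michell do in \cite[Section 2.2]{CE}, following the bipartite case \cite{GMPPS}. To obtain an action of $A_2$-tangles one must then check that the cells give rotation invariant morphisms, and invoke the coherence theorem for the graphical calculus of pivotal categories. That theorem contains the analysis of isotopies.

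We remove this step. To a region $R$ of a tangle we attach the number
$$\kappa(R) = \chi(R) - \tfrac{1}{2}\,\ell(R),$$
where $\chi$ is the Euler characteristic and $\ell(R)$ counts the non-closed strings which border $R$. A region contributes its Perron-Frobenius weight to the power $\kappa(R)$, and a trivalent vertex contributes its cell. This prescription involves no height function or angles, so it is invariant as it stands. The only topological fact needed for the theorem is that $\kappa$ is additive when a tangle is cut along a circle. This one fact gives the composition law, reduces the Kuperberg relations to the equations defining a cell system, and identifies the state sum with the product of strip operators. The trace and inner product are read off from the same formula.

Weighting regions by Euler characteristics is not a new idea. It is familiar from shadow state sums \cite{T}, and when there are no trivalent vertices $\kappa$ is the Euler measure, in terms of which Grano and Bigelow \cite{GB} describe the bipartite graph planar algebra. Theirs is the closest earlier construction. What is added here is the treatment of trivalent vertices by counting strings, under which the cells need no correction factors, and the resulting proof of the theorems of \cite{EP2}. For modules we follow Reznikoff \cite{R} and \cite{EP2} in starting from eigenvectors of the adjacency matrix, and the irreducibility argument is that of Jones \cite{J3}. From \cite{EP1, EP2} we use only definitions.

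In Section \ref{sect:prelim} we recall $A_2$-planar algebras and cell systems. In Section \ref{sect:GPA} we define the state sum and prove the main theorem. Then in Section \ref{sect:modules} we decompose the weight zero part of $P^{\mathcal{G}}$.

\section{Preliminaries on $A_2$-planar algebras and cell systems} \label{sect:prelim}

Let $q = e^{i\pi/n}$, where $n$ is the Coxeter number of the graph, and put $[2] = q+q^{-1}$ and $\alpha = [3] = [2]^2-1$.

\subsection{$A_2$-planar algebras}

A \textbf{tangle} consists of a disc $D_0$, disjoint inner discs $D_1, \ldots, D_p$, and finitely many oriented strings in the space between them. A string is either a \textbf{closed} curve, or is \textbf{open}, in which case each of its ends is a trivalent vertex or a point on some $\partial D_k$. Strings meet only at trivalent vertices, and each trivalent vertex is a sink or a source. The \textbf{regions} are the components of the complement of the strings in $D_0 \setminus \bigcup_{k \geq 1} \mathrm{int}\, D_k$. They are coloured by $\mathbb{Z}_3$ so that, facing along a string, the colour on the left is one more than the colour on the right. In particular no string has the same region on both sides.

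Each $\partial D_k$ has a marked segment, and the colour of $D_k$ is that of the region adjoining this segment. The \textbf{pattern} of $D_k$ is the sign string read clockwise from the marked segment, with `$-$' for a string directed towards the centre of $D_k$ and `$+$' otherwise. The numbers of the two signs agree mod 3, and we consider only such sign strings $\sigma$. We write $\sigma^{\ast}$ for $\sigma$ with its order and its signs reversed.

Tangles are taken up to orientation preserving diffeomorphism. The composite $T \circ_l S$ is formed by gluing $S$ into the disc $D_l$ of $T$, matching strings, colours and marked segments. The Kuperberg relations are the following local relations:
\begin{itemize}
\item[K1:] a closed string bounding an empty disc may be erased, with a factor $\alpha$;
\item[K2:] an empty digon with its two legs equals $[2]$ times a single string;
\item[K3:] an empty square with its four legs equals the sum of the two pictures which join the legs in adjacent pairs.
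\end{itemize}

An \textbf{$A_2$-planar algebra} with parameter $\alpha$ has a vector space $P_{\sigma}^{\overline{a}}$ for each pattern $\sigma$ and colour $a$. A tangle $T$ whose inner discs are labelled by vectors $x_k$ in the corresponding spaces determines a vector $Z(T)$ in the space of its outer disc. This vector must be multilinear in the labels and independent of the numbering of the discs, and $Z$ must respect composition and K1--K3.

The tangle $T^{\ast}$ is obtained by reflecting $T$ in a line, reversing its strings, and replacing each $x_k$ by $x_k^{\ast}$. In an \textbf{$A_2$-planar $\ast$-algebra} there are conjugate linear involutions $P_{\sigma}^{\overline{a}} \rightarrow P_{\sigma^{\ast}}^{\overline{a}}$ with $Z(T^{\ast}) = Z(T)^{\ast}$. Each $P_{\sigma\sigma^{\ast}}^{\overline{a}}$ is then a $\ast$-algebra, where $xy$ is formed by joining the last $|\sigma|$ points of $x$ to the first $|\sigma|$ points of $y$. A \textbf{partition function} is a linear functional $Z_0$ on the spaces $P_{\varnothing}^{\overline{a}}$. It defines a form $\langle x,y \rangle$ on $P_{\sigma}^{\overline{a}}$, by evaluating the closed tangle which joins all the points of $x$ to those of $y^{\ast}$. An \textbf{$A_2$-$C^{\ast}$-planar algebra} is an $A_2$-planar $\ast$-algebra with finite dimensional spaces and a partition function for which these forms are positive definite, and hence non-degenerate.

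\subsection{$\mathcal{ADE}$ graphs and Ocneanu cells}

Let $\mathcal{G}$ be a finite $SU(3)$ $\mathcal{ADE}$ graph, with vertex set $\mathfrak{V}$, adjacency matrix $\Delta$ and positive Perron-Frobenius eigenvector $\phi$. The matrices $\Delta$ and $\Delta^T$ represent the two generators of the commutative Verlinde algebra, so $\Delta$ is normal and
\begin{equation} \label{eqn:PF}
\Delta \phi = \Delta^T \phi = \alpha \phi.
\end{equation}
Our proofs use no other property of the graph.

A \textbf{cell system} \cite{O, EP0} assigns a complex number $W(e,f,g)$ to each closed path $efg$ of length three, invariantly under cyclic permutation, and satisfies two conditions. The type I equation says that for edges $e, e' : i \rightarrow j$,
\begin{equation} \label{eqn:I}
\sum_{f,g} W(e,f,g) \overline{W(e',f,g)} = [2] \, \delta_{e,e'} \, \phi_i \phi_j.
\end{equation}
The type II equation says that for edges $e_1 : i_1 \rightarrow i_2$, $e_2 : i_3 \rightarrow i_2$, $e_3 : i_3 \rightarrow i_4$ and $e_4 : i_1 \rightarrow i_4$,
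\begin{multline} \label{eqn:II}
\sum \phi_k^{-1} \, W(e_1,f_2,f_1) \overline{W(e_2,f_2,f_3)} W(e_3,f_4,f_3) \overline{W(e_4,f_4,f_1)} \\
= \delta_{e_1,e_2} \delta_{e_3,e_4} \, \phi_{i_1} \phi_{i_2} \phi_{i_4} + \delta_{e_1,e_4} \delta_{e_2,e_3} \, \phi_{i_1} \phi_{i_2} \phi_{i_3},
\end{multline}
summed over vertices $k$ and edges $f_1 : k \rightarrow i_1$, $f_2 : i_2 \rightarrow k$, $f_3 : k \rightarrow i_3$, $f_4 : i_4 \rightarrow k$.

We may assume that $\mathcal{G}$ is three-coloured, so that $\mathfrak{V} = \mathfrak{V}_0 \sqcup \mathfrak{V}_1 \sqcup \mathfrak{V}_2$ with edges running from $\mathfrak{V}_a$ to $\mathfrak{V}_{a+1}$. If it is not, we pass to the cover with vertex set $\mathfrak{V} \times \mathbb{Z}_3$ and an edge $(i,a) \rightarrow (j,a+1)$ for each edge $i \rightarrow j$, and pull back $\phi$ and $W$. Normality and (\ref{eqn:PF})--(\ref{eqn:II}) are preserved. This reproduces the convention of \cite{EP2}, where such a graph is given one copy of its path spaces for each colour.

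Put $n_a = |\mathfrak{V}_a|$. By (\ref{eqn:PF}), the sum of $\phi_i \phi_j$ over the edges $i \rightarrow j$ leaving $\mathfrak{V}_a$ equals both $\alpha \sum_{v \in \mathfrak{V}_a} \phi_v^2$ and $\alpha \sum_{v \in \mathfrak{V}_{a+1}} \phi_v^2$. We can therefore normalize $\phi$ so that $\sum_{v \in \mathfrak{V}_a} \phi_v^2 = 1$ for every $a$.

\section{The $A_2$-graph planar algebra as a state sum} \label{sect:GPA}

A path of pattern $\sigma$ follows an edge of $\mathcal{G}$ forwards at each `$-$' and backwards at each `$+$'. We write $s(\gamma)$, $r(\gamma)$ for the first and last vertices of a path $\gamma$, and $\widetilde{\gamma}$ for its reverse. The space $P_{\sigma}^{\mathcal{G},\overline{a}}$ has as basis the closed paths of pattern $\sigma$ which start in $\mathfrak{V}_a$. The involution is $\gamma^{\ast} = \widetilde{\gamma}$, and the partition function is $Z_0(v) = \phi_v^2$ on a path $v$ of length zero. We describe a vector $x$ by the \textbf{coordinates} $x(\gamma)$ defined by
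\begin{equation} \label{eqn:coords}
x = \sum_{\gamma} x(\gamma) \, \phi_{s(\gamma)}^{-1} \, \gamma.
\end{equation}
Thus $x^{\ast}(\gamma) = \overline{x(\widetilde{\gamma})}$, and $Z_0(x) = \sum_v \phi_v \, x(v)$ when $\sigma = \varnothing$.

A \textbf{state} $\tau$ of a tangle assigns to each region $R$ a vertex $\tau(R)$ of the same colour, and to each string an edge from the vertex on its right to the vertex on its left. Reading clockwise round $\partial D_k$ from the marked segment gives a closed path $\partial_k \tau$ with the pattern of $D_k$. The three edges at a trivalent vertex $t$ form a triangle $\tau(t)$ in $\mathcal{G}$.

Let $\ell(R)$ be the number of open strings which border $R$. Let $\chi(R)$ be the Euler characteristic of $R$, that is, one minus its number of holes, and put $\kappa(R) = \chi(R) - \ell(R)/2$. The \textbf{weight} of a state is
$$w(\tau) = \prod_R \phi_{\tau(R)}^{\kappa(R)} \prod_{\text{sinks } t} W(\tau(t)) \prod_{\text{sources } t} \overline{W(\tau(t))},$$
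where $t$ runs over trivalent vertices. For a tangle $T$ with labels $x_1, \ldots, x_p$ we define the coordinates of $Z(T)$ by
\begin{equation} \label{eqn:Z}
Z(T)(\gamma) = \sum_{\tau : \, \partial_0 \tau = \gamma} w(\tau) \prod_{k=1}^p x_k(\partial_k \tau).
\end{equation}
This is multilinear, and nothing in it is altered by a diffeomorphism or by renumbering the discs.

Note that $\kappa = 0$ for a disc bordered by two open strings, and for an annulus bordered by no open strings. So the annular tangle with radial strings acts as the identity. The empty tangle has coordinates $\phi_v$, and so equals $\sum_{v \in \mathfrak{V}_a} v$.

\begin{Lemma} \label{Lemma:glue}
$Z(T \circ_l S)$ is the value of $Z$ on $T$ with the label $Z(S)$ in $D_l$.
\end{Lemma}
\emph{Proof:}
Let $R$ be a region of $T \circ_l S$. The circle $\Gamma = \partial D_l$ cuts $R$ into regions $R_i$ of $T$ and $S$. Either $\Gamma \cap R$ consists of $k \geq 0$ intervals, or it is all of $\Gamma$, in which case we put $k = 0$. In both cases $\chi(\Gamma \cap R) = k$, so $\sum_i \chi(R_i) = \chi(R) + k$.

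The strings bordering $R$ are cut at $2k$ points, the ends of the intervals. Each cut raises the number of open strings by one, whether the string being cut is open or closed. Each resulting string borders exactly one $R_i$, so $\sum_i \ell(R_i) = \ell(R) + 2k$. Hence
$$\sum_i \kappa(R_i) = \kappa(R).$$
A state of $T \circ_l S$ is a pair of states $\tau$ of $T$ and $\tau'$ of $S$ with $\partial_l \tau = \partial_0 \tau'$, and we have shown that its weight is $w(\tau) w(\tau')$. Summing first over $\tau'$ gives the result.
\hfill $\Box$

\begin{Lemma} \label{Lemma:K}
$Z$ respects the relations K1--K3.
\end{Lemma}
\emph{Proof:}
By Lemma \ref{Lemma:glue} it suffices to compare the two sides of each relation as tangles without inner discs.

For K1, $\kappa$ is $1$ inside the circle and $0$ outside. The coordinate at $v$ is $(\Delta\phi)_v$ or $(\Delta^T\phi)_v$, according to the orientation. This is $\alpha$ times the coordinate $\phi_v$ of the empty tangle.

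For K2, $\kappa$ is $0$ on the digon and $-1/2$ on the other two regions. The coordinate is $(\phi_i\phi_j)^{-1/2}$ times the left side of (\ref{eqn:I}), which gives $[2] \, \delta_{e,e'} (\phi_i\phi_j)^{1/2}$. This is $[2]$ times the coordinate of a single string, whose two regions have $\kappa = 1/2$.

For K3, $\kappa$ is $-1$ on the square and $-1/2$ on the other four regions. The coordinate is $(\phi_{i_1}\phi_{i_2}\phi_{i_3}\phi_{i_4})^{-1/2}$ times the left side of (\ref{eqn:II}). On the right side of (\ref{eqn:II}) we have $i_1 = i_3$ in the first term and $i_2 = i_4$ in the second, so we obtain
$$\delta_{e_1,e_2} \delta_{e_3,e_4} (\phi_{i_2}\phi_{i_4})^{1/2} + \delta_{e_1,e_4} \delta_{e_2,e_3} (\phi_{i_1}\phi_{i_3})^{1/2}.$$
These terms are the coordinates of the two pictures with the legs joined in pairs, whose three regions have $\kappa = 1/2, 0, 1/2$.
\hfill $\Box$

\medskip

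We next compare (\ref{eqn:Z}) with the definition in \cite{EP2}. There all discs are drawn as rectangles with their boundary points on the top edge. The tangle is cut into horizontal strips, each containing vertical strings and one cup, cap, Y-fork, inverted Y-fork or labelled rectangle. A strip maps paths along its lower edge to combinations of paths along its upper edge, leaving the edges on vertical strings unchanged. The local rules are
\begin{align*}
\text{cup:} && v &\mapsto \sum_{\varepsilon : \, s(\varepsilon) = v} (\phi_{r(\varepsilon)}/\phi_v)^{1/2} \, \varepsilon \widetilde{\varepsilon}, \\
\text{incoming Y-fork:} && \widetilde{e} &\mapsto (\phi_{s(e)}\phi_{r(e)})^{-1/2} \sum_{f,g} W(e,f,g) \, fg, \\
\text{outgoing Y-fork:} && e &\mapsto (\phi_{s(e)}\phi_{r(e)})^{-1/2} \sum_{f,g} \overline{W(e,f,g)} \, \widetilde{g}\widetilde{f}, \\
\text{rectangle labelled $\gamma$:} && v &\mapsto \delta_{v,s(\gamma)} \, \gamma.
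\end{align*}
Here $\varepsilon$ runs over forward or backward edges, according to the orientation of the cup. Caps and inverted forks act by the conjugate transposes of these matrices. (For multiple edges, the Kronecker delta in the formula for a cap in \cite{EP2} must be read as comparing the two edges, as K1 requires.) The \textbf{strip product} is the result of applying the strips in turn, from the bottom, to $\sum_{v \in \mathfrak{V}_a} v$.

\begin{Lemma} \label{Lemma:strips}
For any presentation of $T$ by strips, the strip product equals $Z(T)$.
\end{Lemma}
\emph{Proof:}
Placing a strip on top of a tangle is the same as inserting that tangle into the tangle $S$ obtained by hanging an inner rectangle beneath the strip. The two definitions agree on the empty tangle, so by Lemma \ref{Lemma:glue} it suffices to show that $Z(S)$ is the operator of the strip.

The marked segments of the hanging and outer rectangles lie in the same region. The factors $\phi_{s(\gamma)}^{-1}$ in (\ref{eqn:coords}) are therefore the same for input and output, and may be ignored. If the strip had only vertical strings, every region of $S$ would have $\kappa = 0$. Now add the remaining element.
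\begin{itemize}
\item A cup or cap creates a region with $\kappa = 1/2$. The surrounding region gains one string, and has $\kappa = -1/2$.
\item Forking a vertical string, upwards or downwards, creates a region with $\kappa = 0$ and contributes $W$ or $\overline{W}$. The regions on either side each gain one string, and have $\kappa = -1/2$.
\item A labelled rectangle creates only regions with $\kappa = 0$. The surrounding region gains two strings, or a hole if the rectangle has no strings, and has $\kappa = -1$. The resulting factor cancels the coordinate $\phi_{s(\gamma)}$ of the label $\gamma$.
\end{itemize}
In each case these are the coefficients listed above.
\hfill $\Box$

\begin{Thm} \label{Thm:main}
Let $\mathcal{G}$ be a finite $SU(3)$ $\mathcal{ADE}$ graph with a cell system $W$. The strip product depends only on the labelled tangle, and makes $P^{\mathcal{G}}$ an $A_2$-$C^{\ast}$-planar algebra with parameter $[3]$ and $\dim P_{\varnothing}^{\mathcal{G},\overline{a}} = n_a$. The partition function is $1$ on the empty tangle and is invariant under isotopies of the sphere.
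\end{Thm}
\emph{Proof:}
By Lemmas \ref{Lemma:glue}--\ref{Lemma:strips} the strip product is $Z$, and $Z$ defines an $A_2$-planar algebra with parameter $[3]$. Its spaces are finite dimensional, and $P_{\varnothing}^{\mathcal{G},\overline{a}}$ has basis $\mathfrak{V}_a$.

Reflection exchanges the left and right of a string, and reversing the string exchanges them again, so $T$ and $T^{\ast}$ have the same states. In passing to $T^{\ast}$ the boundary paths are reversed, sinks and sources are exchanged, and $\kappa$ is unchanged. Thus $Z(T^{\ast}) = Z(T)^{\ast}$.

For a tangle with no outer boundary points, $Z_0$ sums over all states with one extra factor $\phi_v$ for the outer region. Capping $\partial D_0$ with a disc raises $\kappa$ of that region by one. So $Z_0(Z(T))$ is the state sum of $T$ regarded as a picture on the sphere, and depends only on that picture. On the empty tangle it is $\sum_{v \in \mathfrak{V}_a} \phi_v^2 = 1$.

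Finally, on the sphere every region of the picture joining $x$ to $y^{\ast}$ has $\kappa = 0$. Hence
\begin{equation} \label{eqn:ip}
\langle x,y \rangle = \sum_{\gamma} x(\gamma) \overline{y(\gamma)},
\end{equation}
which is positive definite.
\hfill $\Box$

\medskip

For $x \in P_{\sigma\sigma^{\ast}}^{\mathcal{G},\overline{a}}$, let $\widehat{x}$ be any closed tangle which joins the first $|\sigma|$ points of $x$ to the last $|\sigma|$.

\begin{Thm} \label{Thm:trace}
Each $P_{\sigma\sigma^{\ast}}^{\mathcal{G},\overline{a}}$ is a $C^{\ast}$-algebra, on which $\mathrm{tr}(x) = \alpha^{-|\sigma|} Z_0(Z(\widehat{x}))$ is a well defined normalized trace. These traces are compatible with the inclusions given by adding a string, and $\mathrm{tr}(x^{\ast}x) > 0$ for $x \neq 0$.
\end{Thm}
\emph{Proof:}
All choices of $\widehat{x}$ give the same picture on the sphere, as do $\widehat{xy}$ and $\widehat{yx}$. The closure of the identity consists of $|\sigma|$ circles, and adding a string to $x$ adds a circle to $\widehat{x}$, so normalization and compatibility follow from K1. The closure of $y^{\ast}x$ is the picture defining $\langle x,y \rangle$, so $\mathrm{tr}(y^{\ast}x) = \alpha^{-|\sigma|} \langle x,y \rangle$, which is positive definite by (\ref{eqn:ip}). Left multiplication is then a faithful $\ast$-representation on a finite dimensional Hilbert space.
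\hfill $\Box$

\section{Weight zero $A_2$-$PTL$-submodules of $P^{\mathcal{G}}$} \label{sect:modules}

An \textbf{annular tangle} $A$ is a tangle with one inner disc. Let $A^{\dagger}$ be its reflection in the middle circle of the annulus, with all strings reversed. A \textbf{Hilbert $A_2$-$PTL$-module} is a family of finite dimensional Hilbert spaces $H_{\sigma}^{\overline{a}}$ on which annular tangles act, respecting composition and K1--K3, with $A^{\dagger}$ acting as the adjoint of $A$. It has \textbf{weight zero} if some $H_{\varnothing}^{\overline{a}}$ is non-zero.

The tangles $A$ and $A^{\dagger}$ have the same states, with conjugate weights and with $\partial_0$ and $\partial_1$ exchanged. So by (\ref{eqn:Z}) and (\ref{eqn:ip}), $P^{\mathcal{G}}$ is a Hilbert module.

The following standard lemma is the annular form of Kuperberg's face count \cite{K}.

\begin{Lemma} \label{Lemma:circles}
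Modulo K1--K3, an annular tangle without boundary points is a linear combination of tangles which consist only of non-contractible circles.
\end{Lemma}
\emph{Proof:}
K2 and K3 remove trivalent vertices, and K1 removes a closed string, so we may suppose that none of them applies. A region which is a disc does not meet the boundary of the annulus. It is bounded by a simple closed curve, since the regions which meet at a string or vertex have different colours. Sinks and sources alternate on this curve, so $\ell(R)$ is even, and hence $\ell(R) \geq 6$.

If there are $V$ trivalent vertices and $E$ open strings, then $3V = 2E = \sum_R \ell(R)$ and $V - E + \sum_R \chi(R) = 0$. Therefore $\sum_R (\chi(R) - \ell(R)/6) = 0$. No term is positive, so each region is either a hexagon or an annulus with $\ell(R) = 0$. Regions of these two kinds cannot share a string, and the outermost region is not a disc. So all regions are of the second kind, and there are neither trivalent vertices nor contractible circles.
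\hfill $\Box$

\medskip

Fix $\beta \in \mathbb{C}$. Let $A$, $B$ be annular tangles with the same outer boundary, whose inner discs have no boundary points and have colour $a$. Define $\langle A,B \rangle_{\beta}$ by reducing $B^{\dagger}A$ as in Lemma \ref{Lemma:circles}, and giving a tangle with $j$ anticlockwise and $k$ clockwise circles the value $\beta^j \overline{\beta}^k$, with $0^0 = 1$. The colouring forces $j \equiv k$ mod 3, so only $\beta^3$ matters.

When this rule gives a positive semi-definite form, we divide the span of such tangles by the null vectors. The resulting module is called $H^{\beta}$ when $\beta \neq 0$ and $a = 0$, and $H^{0,\overline{a}}$ when $\beta = 0$. These are the modules of \cite[Section 4.2]{EP2}, where some of the null vectors are divided out in advance. For the values of $\beta$ below, the proof will show that the form is independent of the reduction and is positive semi-definite.

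Let $\Delta_{a,a+1}$ be the block of $\Delta$ which counts edges from $\mathfrak{V}_a$ to $\mathfrak{V}_{a+1}$. Let $Q$ be the submodule of $P^{\mathcal{G}}$ generated by $P_{\varnothing}^{\mathcal{G}} = \bigoplus_a P_{\varnothing}^{\mathcal{G},\overline{a}}$.

\begin{Prop} \label{Prop:modules}
Let $\beta_1^3, \ldots, \beta_d^3$ be the non-zero eigenvalues of $\Delta_{01}\Delta_{12}\Delta_{20}$, with multiplicity. Then $Q$ is an orthogonal direct sum of irreducible modules
$$Q \cong \bigoplus_{l=1}^d H^{\beta_l} \oplus \bigoplus_{a=0}^2 (n_a - d) \, H^{0,\overline{a}}.$$
Every irreducible weight zero submodule of $P^{\mathcal{G}}$ lies in $Q$ and is isomorphic to one of these summands.
\end{Prop}
\emph{Proof:}
The coordinates identify $P_{\varnothing}^{\mathcal{G}}$ with $\mathbb{C}^{\mathfrak{V}}$ and its usual inner product. The two regions of a non-contractible circle have $\kappa = 0$, so an anticlockwise circle acts as $\Delta$ and a clockwise one as $\Delta^T$.

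By normality, $\Delta$, $\Delta^T$ and $\Delta^3$ have the same kernel $K$. Since $\Delta$ shifts colours, $K$ and $L = K^{\perp}$ split into parts $K_a$, $L_a$ of colour $a$, and $\Delta$ maps $L_a$ bijectively onto $L_{a-1}$. On colour $0$ the normal matrix $\Delta^3$ restricts to $\Delta_{01}\Delta_{12}\Delta_{20}$. So $L_0$ has an orthonormal basis $u_1, \ldots, u_d$ with $\Delta^3 u_l = \beta_l^3 u_l$, and $\dim K_a = n_a - d$.

Let $\mathcal{U}$ consist of the $u_l$, to which we assign $\beta = \beta_l$, and of orthonormal bases of the $K_a$, to which we assign $\beta = 0$. Each $u \in \mathcal{U}$ is a sum of eigenvectors of $\Delta$ with eigenvalues $\omega\beta$, $\omega^3 = 1$, on which $\Delta^T$ acts by the conjugate eigenvalue. Thus
\begin{equation} \label{eqn:scalar}
\Delta^j (\Delta^T)^k u = \beta^j \overline{\beta}^k u \qquad \text{whenever } j \equiv k \text{ mod } 3.
\end{equation}
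For $u, u' \in \mathcal{U}$ of the same colour, Lemma \ref{Lemma:circles} and (\ref{eqn:scalar}) give
$$\langle Au, Bu' \rangle = \langle B^{\dagger}Au, u' \rangle = \delta_{u,u'} \langle A,B \rangle_{\beta}.$$
If the colours differ, then one of $u$, $u'$ lies in $K$ and every term in the reduction of $B^{\dagger}A$ contains a circle, so $\langle Au, Bu' \rangle = 0$. Hence the submodules $M_u$ generated by the vectors $u \in \mathcal{U}$ are mutually orthogonal, and $A \mapsto Au$ induces an isometric isomorphism from $H^{\beta}$ or $H^{0,\overline{a}}$ onto $M_u$. The sum of the $M_u$ contains $K$, $L_0$, $\Delta L_0$ and $\Delta^2 L_0$, so it is $Q$.

By (\ref{eqn:scalar}), the graded part of $M_u$ which contains $u$ is $\mathbb{C}u$. A proper submodule $N$ of $M_u$ therefore vanishes in that degree. Then $\langle y, Au \rangle = \langle A^{\dagger}y, u \rangle = 0$ for all $y \in N$ and all $A$, so $N = 0$. Thus $M_u$ is irreducible.

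Finally, an irreducible submodule of weight zero is generated by its intersection with $P_{\varnothing}^{\mathcal{G}}$, so it lies in $Q$. Its orthogonal projection to some $M_u$ is a non-zero map of irreducible modules, and hence an isomorphism.
\hfill $\Box$

\medskip

The $\mathcal{ADE}$ graphs have $n_1 = n_2$, and $n_0 \geq n_1$ except for $\mathcal{E}_5^{(12)}$. When $d = \min\{n_0,n_1\}$, the summands with $\beta = 0$ are therefore $(n_0-n_1) H^{0,\overline{0}}$, or $(n_1-n_0)(H^{0,\overline{1}} \oplus H^{0,\overline{2}})$ for $\mathcal{E}_5^{(12)}$. This is the form in which the result appears in \cite[Proposition 5.3]{EP2}. For example, $\mathcal{D}^{(6)}$ has $(n_0,n_1,n_2) = (4,1,1)$ and the single non-zero eigenvalue $8$, so that
$$Q \cong H^{2} \oplus 3H^{0,\overline{0}}.$$

It can also happen that $d < \min\{n_0,n_1\}$. The statement in \cite{EP2} then holds if the list of the $\beta_l$ is extended by zeros, each of which is understood to contribute all three modules $H^{0,\overline{a}}$. For example, the adjacency matrix of $\mathcal{A}^{(6)\ast}$ is the $2 \times 2$ matrix with all entries $1$. Here $n_a = 2$ and $d = 1$, so that
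$$Q \cong H^{2} \oplus H^{0,\overline{0}} \oplus H^{0,\overline{1}} \oplus H^{0,\overline{2}}.$$

\end{document}
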